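\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\d{{\rm d}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\cE{\mathcal{E}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sharp rates of mixing and dissipation enhancement by transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the mean-square mixing rate of $\d u=\circ\,\d W\cdot\nabla u$ on $\T^d$ in every space $H^{-\beta}$, for every divergence-free noise with intensity $\kappa$ and radial coefficients $\theta\in\ell^2$. The rate is given by an exact spectral formula, and it equals $8\pi^2\kappa\min\{1,\beta\|\theta\|_{h^1}^2\}$ up to a factor $27$ in all dimensions. Every smaller rate holds almost surely, with no regularity assumption on the noise. We also find the dissipation time and a necessary and sufficient condition for anomalous dissipation. Without any symmetry, we prove that a homogeneous noise mixes exponentially if and only if its eddy diffusivity is nondegenerate, and we find the rate up to a factor depending only on $d$.
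\end{abstract}

\section{Introduction}

Let $d\ge2$ and $\T^d=\R^d/\Z^d$. We study the decay of mean-zero solutions of
\begin{equation}\label{STE}
\d u=\nu\Delta u\,\d t+\circ\,\d W\cdot\nabla u,\qquad u(0)=u_0\in L^2(\T^d),
\end{equation}
where $\nu\ge0$. The case $\nu=0$ is the stochastic transport equation. Our main example of noise is
\begin{equation}\label{noise}
W(t,x)=\sqrt{C_d\kappa}\sum_{l\in\Z^d_0}\sum_{i=1}^{d-1}\theta_l\,a_{l,i}\,e^{2\pi{\rm i}l\cdot x}\,W^{l,i}_t,\qquad C_d=\frac d{d-1},\quad\kappa>0.
\end{equation}
Here $\Z^d_0=\Z^d\setminus\{0\}$, the vectors $a_{l,i}=a_{-l,i}$ form an orthonormal basis of $l^\perp$, and the $W^{l,i}$ are complex Brownian motions. The real coefficients $\theta_l$ depend only on $|l|$ and satisfy $\sum_l\theta_l^2=1$. The It\^o correction is then $\kappa\Delta u$. We write $\|\theta\|_{h^a}^2=\sum_l\theta_l^2|l|^{2a}\in(0,\infty]$.

For smooth random flows, exponential mixing has been derived from the ergodicity of the two-point motion \cite{DKK,BBPS,GY}. Explicit rates were obtained for isotropic self-similar fields on $\R^d$ by Coti Zelati, Drivas and Gvalani \cite{CDG}, and for all noises \eqref{noise} by Luo, Tang and Zhao \cite{LTZ}. The latter work is our starting point. To state its result, let $\nu=0$, and let $\gamma_\beta$ be the supremum of the $\gamma\ge0$ for which
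$$\E\|u(t)\|_{H^{-\beta}}^2\le C e^{-8\pi^2\kappa\gamma t}\|u_0\|_{L^2}^2$$
holds with $C$ independent of $t$ and $u_0$. Then \cite[Theorem 1.1]{LTZ} says that
\begin{equation}\label{LTZ}
\gamma_\beta\ge c_d\|\theta\|_{h^{-1}}^2\times
\begin{cases}8\beta(d-2\beta)/d^2,&0<\beta\le d/4,\\ 1,&\beta>d/4,\end{cases}
\end{equation}
where $c_2=\frac1{32}$ and $c_d=\frac{d}{80(d-1)}$ for $d\ge3$. This bound tends to zero when the noise moves to high frequencies. In the same regime, the scaling limit of \cite{Gal,FGL} gives the heat equation on finite time intervals, which suggests $\gamma_\beta\to1$.

The proof of \eqref{LTZ} combines an $\ell^p$ identity for the energy spectrum with a Poincar\'e inequality on the lattice. Weighted inequalities of this kind were later proved by Rowan \cite{Row25} and by Luo and Tang \cite{LT}, under structural assumptions on the coefficients. The inequality of \cite{LT} is uniform over the truncated power laws $\theta_l\propto|l|^{-1-\alpha}\one_{\{|l|\ge n\}}$ on $\T^2$, so for that family it already yields a rate which does not degenerate. Our aim is to find the true rate for every $\theta$.

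The results involve a jump process on $\Z^d_0$. Let $\Pi_l^\perp$ be the orthogonal projection onto $l^\perp$, put $q_l(k)=C_d\theta_l^2|\Pi_l^\perp k|^2$ and $\nabla_lf(k)=f(k+l)-f(k)$, and define
\begin{equation}\label{form}
Lf(k)=\sum_lq_l(k)\nabla_lf(k),\qquad \cE(f)=\frac12\sum_{k,l}q_l(k)(\nabla_lf(k))^2,\qquad \lambda=\inf_{f\ne0}\frac{\cE(f)}{\|f\|_2^2}.
\end{equation}
The infimum is over finitely supported $f$ on $\Z^d_0$. If $\|\theta\|_{h^1}<\infty$, the high-frequency limit of $L$ is
$$L_\infty=\frac12\sum_lq_l(\xi)(l\cdot\nabla_\xi)^2,\qquad\xi\in\R^d\setminus\{0\}.$$
For each $\beta\in\R$ there is a unique number $\Gamma(\beta)$ such that $L_\infty\psi=-\Gamma(\beta)\psi$ has a positive smooth solution homogeneous of degree $-2\beta$ (Lemma \ref{lem:Gamma}). Up to sign, it is a moment Lyapunov exponent in the sense of \cite{Arn}.

\subsection{Mixing by transport noise}

\begin{theorem}\label{thm:main}
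Let $\nu=0$ and $\beta>0$, and let $W$ be any noise of the form \eqref{noise}.
\begin{itemize}
\item[\rm(i)] The mixing rate is
$$\gamma_\beta=\begin{cases}\min\{\lambda,\Gamma(\beta)\},&\text{if }\|\theta\|_{h^1}<\infty\text{ and }\beta<d/4,\\ \lambda,&\text{otherwise.}\end{cases}$$
\item[\rm(ii)] We have $\frac1{27}\le\lambda\le1$ and
\begin{equation}\label{two-sided}
\frac1{27}\min\{1,\beta\|\theta\|_{h^1}^2\}\le\gamma_\beta\le\min\{1,\beta\|\theta\|_{h^1}^2\}.
\end{equation}
For $\beta\le d/4$, more precisely,
\begin{equation}\label{precise}
\gamma_\beta\ge\min\Big\{\lambda,\ \frac{8\beta(d-2\beta)}{d^2}\cdot\frac{d-1}{27}\|\theta\|_{h^1}^2\Big\}.
\end{equation}
\item[\rm(iii)] We have $\lambda\ge1-C\|\theta\|_{h^{-1}}^2$ with an absolute constant $C$. For fixed $d$ and $\beta$, a sequence of coefficients satisfies $\gamma_\beta(\theta^n)\to1$ if and only if $\|\theta^n\|_{h^{-1}}\to0$.
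\end{itemize}
\end{theorem}

Since $\|\theta\|_{h^{-1}}\le1\le\|\theta\|_{h^1}$, part (ii) improves \eqref{LTZ} for all $\theta$, $d$ and $\beta$. By (iii), the rate converges to that of the heat equation exactly when the bound \eqref{LTZ} converges to zero. The two alternatives in (i) correspond to the globally and locally controlled regimes that Haynes and Vanneste \cite{HV} found by asymptotic analysis of smooth planar flows with small diffusivity.

We keep the $\ell^p$ method of \cite{LTZ}. The new ingredient is the Hardy-type inequality
$$\cE(f)\ge\frac1{27}\sum_k\Big(\sum_l\theta_l^2\min\{|k|^2,(d-1)|l|^2\}\Big)f(k)^2,$$
which holds for every $\theta$. To prove it, we bound the energy on each line $k+\Z l$ from below by a potential that changes sign. The average of these potentials over the directions $l$ is positive.

Almost sure mixing was proved in \cite[Theorem 1.2]{LTZ} for $\beta=1$ under the assumption $\|\theta\|_{h^1}<\infty$. A supermartingale argument removes both restrictions and loses nothing in the rate.

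\begin{theorem}\label{thm:as}
In the setting of Theorem \ref{thm:main}, let $0<\gamma<\gamma_\beta$ and $u_0\in L^2(\T^d)$. There is a random variable $\Xi$ such that, $\P$-a.s.,
$$\|u(t)\|_{H^{-\beta}}^2\le\Xi\,e^{-8\pi^2\kappa\gamma t}\|u_0\|_{L^2}^2\quad\text{for all }t\ge0.$$
For each $0<p<\gamma_\beta/\gamma$, the moment $\E\,\Xi^p$ is bounded independently of $u_0$.
\end{theorem}

We do not claim that $\gamma_\beta$ is the best almost sure rate. Upper bounds on that rate belong to the Batchelor scale problem; see \cite{CC,Sta} for noises with finitely many modes.

\subsection{Dissipation enhancement and anomalous dissipation}

The next theorem covers all times, with constants independent of $\theta$ and $\nu$. Let $\mu=\nu/\kappa$, and define $\lambda_\mu$ as in \eqref{form} with $\cE$ replaced by $\cE_\mu(f)=\cE(f)+\mu\sum_k|k|^2f(k)^2$. Then $\mu+\frac1{27}\le\lambda_\mu\le\mu+1$. Put
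$$S(r)=\sum_l\theta_l^2\min\{r^2,|l|^2\}+\mu r^2,\qquad\tau(R)=\int_1^R\frac{\d r}{rS(r)}.$$
Let $\Pi_{\le R}$ be the projection onto the Fourier modes $|k|\le R$.

\begin{theorem}\label{thm:diss}
There is an absolute constant $C$ such that, for every noise \eqref{noise}, $0\le\nu\le\kappa$, $1<R\le\infty$ and $s=8\pi^2\kappa t\ge0$,
$$\max\Big\{e^{-(1+\mu)s},\ 1-\frac{3s}{2\tau(R)}\Big\}\le\sup_{\|u_0\|_{L^2}=1}\E\|\Pi_{\le R}u(t)\|_{L^2}^2\le e^{C(d+\tau(R))-\lambda_\mu s}.$$
\end{theorem}

\begin{corollary}\label{cor}
{\rm(i)} Let $\nu=0$. If $\tau(\infty)=\infty$, then $\E\|u(t)\|_{L^2}^2=\|u_0\|_{L^2}^2$ for all $u_0$ and $t$. If $\tau(\infty)<\infty$, then the mean energy decays exponentially and $\gamma_0=\lambda$.

{\rm(ii)} Let $0<\nu\le\kappa$, and let $t_*$ be the first time at which $\E\|u(t)\|^2_{L^2}\le\frac12\|u_0\|^2_{L^2}$ for all $u_0$. Then, with absolute constants $c,C>0$,
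$$c\,(1+\tau(\infty))\le\kappa t_*\le C(d+\tau(\infty)).$$
\end{corollary}

Anomalous dissipation is known for H\"older-type noises \cite{LJR,Row24,DGP,Row25}. Part (i) locates the exact threshold. For instance, if $\theta_l^2\asymp|l|^{-d-2}\log^a(1+|l|)$, energy is dissipated if and only if $a>0$.

Theorem \ref{thm:diss} also sharpens the form of Capi\'nski's conjecture proved in \cite[Theorem 1.3]{LTZ}. Let $0<\nu\le\kappa$ and add a term $au\,\d t$ to \eqref{STE}, which multiplies the solution by $e^{at}$. For every $\theta$, the new equation is mean-square stable if $a<4\pi^2(\nu+\kappa/27)$ and unstable if $a>4\pi^2(\nu+\kappa)$.

\subsection{Mixing by general homogeneous noise}

We now drop all symmetry assumptions and consider
\begin{equation}\label{general}
W(t,x)=\sqrt\kappa\sum_{l\in\Z^d_0}\sum_{i=1}^{d-1}b_{l,i}\,e^{2\pi{\rm i}l\cdot x}\,W^{l,i}_t,
\end{equation}
where $b_{l,i}\in\mathbb C^d$, $b_{l,i}\cdot l=0$, $b_{-l,i}=\overline{b_{l,i}}$ and $\sum_{l,i}|b_{l,i}|^2<\infty$. This is the general homogeneous, divergence-free Wiener process in $L^2$ with zero spatial mean. Put
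$$A_l={\rm Re}\sum_ib_{l,i}\otimes\overline{b_{l,i}},\qquad Q=\sum_lA_l,\qquad q_l(k)=k\cdot A_lk,$$
and define $L$, $\cE$, $\lambda$ by \eqref{form}. The matrix $\kappa Q$ is the eddy diffusivity. Set
$$m=\inf_{k\in\Z^d_0}k\cdot Qk,\qquad\rho=\sup\Big\{r\ge0:\ \sum_{|l|\le n}(l\cdot Ml)A_l\ge rM\text{ for some }n\text{ and some }M>0\Big\},$$
where $M$ is a symmetric matrix. For \eqref{noise} one has $m=1$ and $\rho=\|\theta\|_{h^1}^2$, as is seen by choosing $M={\rm Id}$ and by taking traces.

\begin{theorem}\label{thm:gen}
Let $\nu=0$ and $\beta>0$, and let $W$ be any noise \eqref{general}. Then $\gamma_\beta>0$ if and only if $Q$ is positive definite. Moreover $\frac m{35d}\le\lambda\le m$, we have $\gamma_\beta=\lambda$ for $\beta\ge d/4$, and
$$\frac1{35d^2}\min\{m,\beta\rho\}\le\gamma_\beta\le\min\{m,\beta\rho\}.$$
Every rate $\gamma<\frac1{35d^2}\min\{m,\beta\rho\}$ also holds almost surely.
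\end{theorem}

For example, if $\theta$ in \eqref{noise} is only assumed to be even, exponential mixing holds exactly when its support is not contained in a line. A criterion for dissipation enhancement by regular noises which need not be homogeneous is given in \cite{CHV}.

Section \ref{sec:pre} sets up the energy spectrum and proves the Hardy-type inequality. Theorems \ref{thm:main} and \ref{thm:as} are proved in Section \ref{sec:mix}, Theorem \ref{thm:diss} in Section \ref{sec:diss}, and Theorem \ref{thm:gen} in Section \ref{sec:gen}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and setting}

We write $u=\sum_{k\in\Z^d_0}\hat u_ke^{2\pi{\rm i}k\cdot x}$ and $\|u\|_{H^{-\beta}}^2=\sum_k|2\pi k|^{-2\beta}|\hat u_k|^2$. We also put
$$w_\beta(k)=|k|^{-2\beta},\qquad B_R=\{k\in\Z^d_0:|k|\le R\},\qquad s=8\pi^2\kappa t.$$
The norm of $\ell^p(\Z^d_0)$ is $\|\cdot\|_p$, and $p'=p/(p-1)$. The form $\cE$ is only applied to finitely supported real functions.

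\subsection{The noise}

The Brownian motions satisfy $\overline{W^{l,i}}=W^{-l,i}$ and $[W^{l,i},W^{k,j}]_t=2t\delta_{l,-k}\delta_{i,j}$. For any noise \eqref{general},
$$q_l(k)=q_{-l}(k)=q_l(k+l),\qquad\sum_lq_l(k)=k\cdot Qk.$$
Also $q_l(k)=0$ if $k$ is parallel to $l$, so the value of a function at the origin never matters. We set it equal to $0$.

A lattice sphere $\{|l|=N\}$ is invariant under permutations and sign changes of the coordinates. Hence the average of $l\otimes l$ over it is $N^2{\rm Id}/d$. For the noise \eqref{noise} this gives
\begin{equation}\label{shell}
\sum_{|l|=N}q_l(k)=|k|^2\sum_{|l|=N}\theta_l^2.
\end{equation}
In that case $\cE$ is a convex combination, with weights $\sum_{|l|=N}\theta_l^2$, of the forms $\cE_N$ for which $\theta$ is supported on the single sphere $\{|l|=N\}$.

\subsection{Basic results for the energy spectrum}

In this subsection $W$ is any noise \eqref{general}.

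\begin{definition}
A solution of \eqref{STE} is an adapted process with weakly continuous paths in $L^2(\T^d)$ such that, $\P$-a.s., $\|u(t)\|_{L^2}\le\|u_0\|_{L^2}$ for all $t$, and for all $k$
\begin{equation}\label{modes}
\d\hat u_k=-4\pi^2(\kappa\,k\cdot Qk+\nu|k|^2)\hat u_k\,\d t+2\pi{\rm i}\sqrt\kappa\sum_{l,i}(b_{l,i}\cdot k)\hat u_{k-l}\,\d W^{l,i}.
\end{equation}
\end{definition}

Solutions are constructed as in \cite{Gal}. The Galerkin truncations of the Stratonovich equation do not increase the $L^2$ norm, and their It\^o corrections converge mode by mode. By linearity, a weak-$*$ limit satisfies \eqref{modes}. Uniqueness follows by applying the next proposition to the difference of two solutions.

Let $L_\mu=L-\mu|k|^2$ and $L^{(j)}=\one_{B_j}L_\mu\one_{B_j}$. This finite matrix is symmetric, with nonnegative off-diagonal entries and nonpositive row sums. The entries of $P_s^{(j)}=e^{sL^{(j)}}$, acting on functions on $B_j$, therefore increase with $j$ to those of a symmetric sub-Markov semigroup $P_s$.

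We call $Y(s)=P^{(j)}_sY^0$ a \emph{truncated spectrum} if $Y^0\ge0$ and $\|Y^0\|_1\le1$. It is supported in $B_j$, solves $\partial_sY=L_\mu Y$ there, and satisfies
\begin{equation}\label{l2}
\|Y(s)\|_\infty\le\|Y(s)\|_2\le e^{-\lambda_\mu s}.
\end{equation}
Upper bounds that are uniform in $j$ pass to $P_sY^0$ by monotone convergence.

\begin{proposition}\label{prop:spec}
We have $\E\big[|\hat u_k(t_0+t)|^2\,\big|\,\mathcal F_{t_0}\big]=\big(P_s|\hat u_\cdot(t_0)|^2\big)(k)$. Consequently, for bounded even $w\ge0$,
\begin{equation}\label{sup}
\sup_{\|u_0\|_{L^2}=1}\E\sum_kw(k)|\hat u_k(t)|^2=\|P_sw\|_\infty.
\end{equation}
\end{proposition}

\begin{proof}
Let $A\in\mathcal F_{t_0}$. By It\^o's formula, $Y_k(s)=\E[\one_A|\hat u_k(t_0+t)|^2]$ solves $\partial_sY=L_\mu Y$, as in \cite[Lemma 2]{Gal}, and it is bounded in $\ell^1$. The same is true of $P_sY(0)$. For $z>0$, the Laplace transform $D\in\ell^1$ of their difference satisfies $zD=L_\mu D$. This excludes a positive maximum and a negative minimum. Thus $D=0$ for every $z$, which proves the first claim. By symmetry of $P_s$, the expectation in \eqref{sup} equals $\sum_k|\hat u_k(0)|^2P_sw(k)$. As $P_sw$ is even, the data $\sqrt2\cos(2\pi k\cdot x)$ give equality in \eqref{sup}.
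\end{proof}

\begin{lemma}\label{lem:comp}
Let $g\ge0$ be bounded and let $a,b\ge0$.
\begin{itemize}
\item[\rm(a)] If $L_\mu g\le-ag$, then $P_sg\le e^{-as}g$.
\item[\rm(b)] If $g$ has finite support and $L_\mu g\ge-ag-b$, then $P_sg\ge e^{-as}g-bs$.
\item[\rm(c)] If $\mu=0$, $g$ vanishes at infinity and $Lg\ge-ag$, then $P_sg\ge e^{-as}g$.
\end{itemize}
\end{lemma}

\begin{proof}
Differentiate $e^{as}P_s^{(j)}g$. On $B_j$ we have $L^{(j)}g\le L_\mu g$, with equality if $B_j$ contains the support of $g$. This gives (a) and (b). For (c), apply (b) to $(g-\epsilon)_+$ with $b=a\epsilon$, and let $\epsilon\to0$.
\end{proof}

Let $F\in C^1[0,1]\cap C^2(0,1]$ be convex with $F(0)=F'(0)=0$, and put $G(y)=\int_0^y\sqrt{F''}$. The Cauchy--Schwarz inequality gives $(F'(y)-F'(z))(y-z)\ge(G(y)-G(z))^2$. Summing by parts, we get the Stroock--Varopoulos inequality
\begin{equation}\label{SV}
\sum_kF'(Z_k)\,L_\mu Z(k)\le-\cE_\mu(G(Z))
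\end{equation}
for finitely supported $Z$ with values in $[0,1]$.

Let $\Lambda\in[\lambda,\infty]$ be the supremum of the numbers $a$ for which there are a finite set $B$ and a constant $K\ge0$ with
\begin{equation}\label{ess}
\cE(f)\ge a\|f\|_2^2-K\|\one_Bf\|_2^2\quad\text{for all }f.
\end{equation}

\begin{proposition}\label{prop:lp}
Let $\nu=0$. Then $\gamma_\beta\le\lambda\le m$ for all $\beta\ge0$, and $\gamma_\beta=\lambda$ for $\beta\ge d/4$. For $0<\beta\le d/4$,
$$\gamma_\beta\ge\min\{\lambda,\ 8\beta(d-2\beta)d^{-2}\Lambda\}.$$
\end{proposition}

\begin{proof}
Testing with $f=\one_{\{k\}}$ gives $\lambda\le m$. Since $\cE(|f|)\le\cE(f)$, it suffices to use $f\ge0$ with $\|f\|_2=1$ in the definition of $\lambda$. For such $f$ and large $j$, Jensen's inequality for the spectral measure gives
$$e^{-s\cE(f)}\le\langle f,P_s^{(j)}f\rangle\le C_f\|P_sw_\beta\|_\infty.$$
Hence $\gamma_\beta\le\lambda$.

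Let $Y$ be a truncated spectrum. If $p'>d/(2\beta)$, then $\sum_kw_\beta Y\le C\|Y\|_p$. For $\beta>d/4$, take $p=2$ and use \eqref{l2}. For $\beta\le d/4$ and $a<\Lambda$, inequality \eqref{SV} with $F(y)=y^p$, together with \eqref{ess} and \eqref{l2}, gives
$$\frac{\d}{\d s}\|Y\|_p^p\le-\frac4{p'}\cE(Y^{p/2})\le-\frac{4a}{p'}\|Y\|_p^p+Ce^{-p\lambda s}.$$
Thus $\gamma_\beta\ge\min\{\lambda,4a/(pp')\}$. Let $a\uparrow\Lambda$ and $p'\downarrow d/(2\beta)$. At $\beta=d/4$ the resulting bound is $\lambda$.
\end{proof}

\subsection{A discrete Hardy type inequality}

\begin{lemma}\label{lem:line}
Let $a>0$, $0<D\le a^2$ and $x_n=x_0+n$. For every finitely supported real sequence $(f_n)_{n\in\Z}$,
$$\sum_n\Big[\frac a{(a^2+x_n^2+\frac13)^{3/2}}-\frac{2D}{5a^2}\,\frac{x_n^2}{a^2+x_n^2}\Big]f_n^2\le\frac3D\sum_n(f_{n+1}-f_n)^2.$$
\end{lemma}

\begin{proof}
Let $\chi(x)=x(a^2+x^2)^{-1/2}$ and $\chi_n=\chi(x_n)$. Then $\chi'(x)=a^2(a^2+x^2)^{-3/2}\le1/a$. As $\chi'$ is a convex function of $x^2$, Jensen's inequality gives
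$$\frac{\chi_{n+1}-\chi_{n-1}}2=\frac12\int_{-1}^1\chi'(x_n+y)\,\d y\ge\frac{a^2}{(a^2+x_n^2+\frac13)^{3/2}}.$$
Summation by parts and Young's inequality give, for $\epsilon>0$,
\begin{align*}
\sum_n\frac{\chi_{n+1}-\chi_{n-1}}2f_n^2&=-\sum_n\chi_nf_n(f_{n+1}-f_{n-1})+\frac12\sum_n(\chi_{n+1}-\chi_n)(f_{n+1}-f_n)^2\\
&\le\epsilon\sum_n\chi_n^2f_n^2+\Big(\frac1\epsilon+\frac1{2a}\Big)\sum_n(f_{n+1}-f_n)^2.
\end{align*}
Take $\epsilon=2D/(5a)$ and divide by $a$.
\end{proof}

\begin{theorem}\label{thm:hardy}
For every noise \eqref{noise} and every $\mu\ge0$,
$$\cE_\mu(f)\ge\frac1{27}\sum_kH(|k|)f(k)^2,\qquad H(r)=\sum_l\theta_l^2\min\{r^2,(d-1)|l|^2\}+\mu r^2.$$
\end{theorem}

\begin{proof}
By linearity it suffices to treat $\cE_N$ with $\mu=0$. Put $D=d-1$ and $\delta=1-1/d$. For $|l|=N$ write
$$r=\frac{|k|}N,\qquad x=\frac{k\cdot l}{N^2},\qquad h^2=r^2-x^2=\frac{|\Pi_l^\perp k|^2}{N^2},\qquad v=\frac{r^2}{D+r^2}.$$
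Along a line $k+\Z l$, the number $h$ is constant and $x$ increases by unit steps. Apply Lemma \ref{lem:line} on this line with $a^2=D+h^2$, and multiply by $h^2$. Then sum over the lines, and take the average $\langle\cdot\rangle$ over $|l|=N$. Since $h^2/a^2\le v$, we obtain
\begin{equation}\label{avg}
\sum_k\Big[\frac{\langle h^2\sqrt{D+h^2}\,\rangle}{(D+r^2+\frac13)^{3/2}}-\frac{2D}5\,v\,\frac{\langle x^2\rangle}{D+r^2}\Big]f(k)^2\le\frac{6\delta}{DN^2}\,\cE_N(f).
\end{equation}

We have $\langle x^2\rangle=r^2/d$, so the second term in the bracket is $\frac25\delta v^2$. The function $y\sqrt{D+y}$ is convex and $\langle h^2\rangle=\delta r^2$. Hence the first term is at least
$$\delta v\,\frac{(1-v/d)^{1/2}}{\big(1+\frac{1-v}{3D}\big)^{3/2}}\ge\delta v\Big(\frac{27(2-v)}{2(4-v)^3}\Big)^{1/2}\ge\frac{3\sqrt3}8\,\delta v.$$
Here we used $d\ge2$, and then the fact that $(2-v)(4-v)^{-3}$ increases on $[0,1]$. Next,
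$$\frac{3\sqrt3}8v-\frac25v^2\ge\frac29\min\Big\{\frac v{1-v},1\Big\}=\frac29\min\Big\{\frac{r^2}D,1\Big\}.$$
Indeed, for $v\le\frac12$ we have $(\frac{3\sqrt3}8-\frac25v)(1-v)>0.224$. On $[\frac12,1]$ the left side is concave and exceeds $0.224$ at both endpoints. Inserting these bounds in \eqref{avg} gives
$$\cE_N(f)\ge\frac1{27}\sum_k\min\{|k|^2,DN^2\}f(k)^2.\qedhere$$
\end{proof}

\section{Mixing for the stochastic transport equation}\label{sec:mix}

Throughout this section $\nu=0$.

\subsection{Mixing in the average sense}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
We have $H(1)=1$ and $H(r)\uparrow(d-1)\|\theta\|_{h^1}^2$. Theorem \ref{thm:hardy} therefore gives
\begin{equation}\label{Lam}
\lambda\ge\frac1{27},\qquad\Lambda\ge\frac{d-1}{27}\|\theta\|_{h^1}^2.
\end{equation}
Proposition \ref{prop:lp} now yields \eqref{precise} and $\gamma_\beta\le\lambda\le1$. It also yields the lower bound in \eqref{two-sided}, because $8(d-1)(d-2\beta)/d^2\ge2$ for $\beta\le d/4$.

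If $\|\theta\|_{h^1}<\infty$, then \eqref{shell} gives $L|k|^2=\|\theta\|_{h^1}^2|k|^2$. By convexity of $y^{-\beta}$ we get $Lw_\beta\ge-\beta\|\theta\|_{h^1}^2w_\beta$. Lemma \ref{lem:comp}(c) then shows that
\begin{equation}\label{jensen}
P_sw_\beta\ge e^{-\beta\|\theta\|_{h^1}^2s}\,w_\beta,
\end{equation}
which completes the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
For the first claim it suffices to prove $\cE_N(f)\ge(1-CN^{-2})\|f\|_2^2$, and we may assume $N\ge16$. Put
$$f_0=\one_{\{|k|<8\}}f,\qquad f_1=f-f_0,\qquad f_2=\one_{\{|k|\ge N/2\}}f.$$
No jump of length $N$ joins two points of $\{|k|<8\}$, so $\cE_N(f_0)=\sum_k|k|^2f_0(k)^2\ge\|f_0\|_2^2$. Theorem \ref{thm:hardy} gives
$$\cE_N(f_1)\ge\|f_1\|_2^2+\frac{N^2}{216}\|f_2\|_2^2.$$
A jump from $\{|k|<8\}$ lands in $\{|k|\ge N/2\}$, and its rate is at most $128\theta_l^2$. The cross term therefore satisfies $|\cE_N(f_0,f_1)|\le128\|f_0\|_2\|f_2\|_2$. Young's inequality proves the claim.

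If $\|\theta^n\|_{h^{-1}}\to0$, then $\lambda(\theta^n)\to1$ and $\|\theta^n\|_{h^1}\ge\|\theta^n\|_{h^{-1}}^{-1}\to\infty$. So $\gamma_\beta(\theta^n)\to1$, by \eqref{precise} and Proposition \ref{prop:lp}.

Conversely, given $l$, choose a coordinate vector $e$ with $(e\cdot l)^2\le|l|^2/d$. Then $q_l(e)\ge\theta_l^2$. Testing with $f=\one_{\{e\}}+q_l(e)|e+l|^{-2}\one_{\{e+l\}}$ gives
$$\gamma_\beta\le\lambda\le\cE(f)\le1-\frac{\theta_l^4}{(1+|l|)^2}.$$
Thus $\gamma_\beta(\theta^n)\to1$ forces $\theta^n_l\to0$ for every $l$, and hence $\|\theta^n\|_{h^{-1}}\to0$.
\end{proof}

\subsection{The exact rate}

Proposition \ref{prop:lp} and \eqref{Lam} show that $\gamma_\beta=\lambda$ if $\beta\ge d/4$ or $\|\theta\|_{h^1}=\infty$. For the rest of this subsection, assume $\|\theta\|_{h^1}<\infty$. The following facts about moment Lyapunov exponents are classical in spirit; compare \cite{Arn}.

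\begin{lemma}\label{lem:Gamma}
For each $\beta\in\R$ there are a unique number $\Gamma(\beta)$ and a positive smooth function $\psi_\beta$, homogeneous of degree $-2\beta$, with $L_\infty\psi_\beta=-\Gamma(\beta)\psi_\beta$. The function $\Gamma$ is analytic, satisfies $\Gamma(0)=0$ and $\Gamma(d/2-\beta)=\Gamma(\beta)$, and is strictly increasing on $[0,d/4]$.
\end{lemma}

\begin{proof}
On functions homogeneous of degree $-2\beta$, the operator $L_\infty$ induces an operator on the unit sphere whose coefficients are smooth, and polynomial in $\beta$. It is elliptic: if $0\ne\zeta\perp\xi$, some $l$ with $\theta_l\ne0$ has $l\cdot\zeta\ne0$, and then $q_l(\xi)>0$. By the Krein--Rutman theorem, exactly one eigenvalue has a positive eigenfunction. This eigenvalue is simple and isolated, hence analytic in $\beta$ \cite[Chapter VII]{Kato}. The functions $1$ and $|\xi|^2$ give $\Gamma(0)=0$ and $\Gamma(-1)=-\|\theta\|_{h^1}^2$.

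Let $\psi_*=\psi_{d/2-\beta}$. Since $l\cdot\nabla q_l=0$, the function $\psi_*L_\infty\psi_\beta-\psi_\beta L_\infty\psi_*$ is the divergence of a field homogeneous of degree $1-d$. Its integral over an annulus vanishes, so $\Gamma(d/2-\beta)=\Gamma(\beta)$.

The quantity $L_\infty\psi/\psi$ is convex in $\log\psi$. Hence $\psi=(\psi_\beta\psi_{\beta'})^{1/2}$ satisfies $L_\infty\psi\le-\frac12(\Gamma(\beta)+\Gamma(\beta'))\psi$. Evaluating at a minimum point of $\psi/\psi_{(\beta+\beta')/2}$ shows that $\Gamma$ is concave. A nonconstant analytic concave function which is symmetric about $d/4$ is strictly increasing up to $d/4$.
\end{proof}

Split $L=L^{\le n}+L^{>n}$ according to the size of $|l|$, and put
$$\eta_n=\sum_l\theta_l^2|l|^2\min\{1,|l|/n\}.$$
Then $\eta_n\to0$ as $n\to\infty$. Pair $l$ with $-l$, and use Taylor's formula and $q_l(k)\le2\theta_l^2|k|^2$. This gives
\begin{equation}\label{taylor}
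|L^{\le n}\psi_\beta(k)+\Gamma(\beta)\psi_\beta(k)|\le C\eta_n\psi_\beta(k)\qquad\text{for }|k|\ge2n,
\end{equation}
with $C$ independent of $n$ and $k$.

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Let $0<\beta<d/4$. We already know that $\gamma_\beta\le\lambda$.

\textbf{Step 1: the upper bound.} Fix $\beta<\beta'<d/4$ and $\Gamma(\beta)<a<\Gamma(\beta')$. Put $g=(\psi_\beta-T\psi_{\beta'})_+$. This function is nonzero and at most $Cw_\beta$, and its support recedes to infinity as $T\to\infty$. Where $g=0$ we have $Lg\ge0$. Where $g(k)>0$, take $n=|k|/2$. For large $T$, \eqref{taylor} gives
$$L^{\le n}g(k)\ge L^{\le n}(\psi_\beta-T\psi_{\beta'})(k)\ge-ag(k).$$
Also $L^{>n}g(k)\ge-8\eta_ng(k)$, simply because $g\ge0$. Given $\epsilon>0$, we thus have $Lg\ge-(a+\epsilon)g$ for large $T$. Lemma \ref{lem:comp}(c) gives $\gamma_\beta\le a+\epsilon$. Therefore $\gamma_\beta\le\Gamma(\beta)$.

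\textbf{Step 2: a weighted $\ell^p$ estimate for short jumps.} Fix $0<\beta_0<\beta$ and put
$$\psi=\psi_{\beta_0},\qquad\psi_*=\psi_{d/2-\beta_0},\qquad p=\frac d{d-2\beta_0},\qquad\varrho=\psi\psi_*^{1-p}.$$
The weight $\varrho$ is smooth, positive and homogeneous of degree $0$. Let $Y$ be a truncated spectrum, and write $Y=\psi_*z$. We use the relative entropy computation of \cite{MMP}. The inequality $pz_k^{p-1}z_{k+l}\le z_{k+l}^p+(p-1)z_k^p$ and the symmetry of the rates give
$$p\sum_k\varrho Y^{p-1}L^{\le n}Y\le\sum_k\varrho Y^p\Big(\frac{L^{\le n}\psi}\psi+(p-1)\frac{L^{\le n}\psi_*}{\psi_*}\Big).$$
Both $\psi$ and $\psi_*$ have the eigenvalue $-\Gamma(\beta_0)$. We use \eqref{taylor} for $|k|\ge2n$ and \eqref{l2} for $|k|<2n$. The right side is then at most
$$-(p\Gamma(\beta_0)-C\eta_n)\sum_k\varrho Y^p+C_ne^{-p\lambda s}.$$

\textbf{Step 3: long jumps.} For $y_1,y_2\ge0$, and for $\varrho_1,\varrho_2$ in a fixed compact subset of $(0,\infty)$,
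$$(\varrho_1y_1^{p-1}-\varrho_2y_2^{p-1})(y_1-y_2)\ge-C(\varrho_1-\varrho_2)^2(y_1^p+y_2^p).$$
To see this, normalize $y_1=1\ge y_2$. The left side can be negative only if $\varrho_1/\varrho_2<y_2^{p-1}\le1$, and then both factors are $O(|\varrho_1-\varrho_2|)$. Since $|\nabla_l\varrho(k)|\le C|l|/|k|$, summation by parts gives
$$p\sum_k\varrho Y^{p-1}L^{>n}Y\le C\sum_k\sum_{|l|>n}q_l(k)(\nabla_l\varrho(k))^2Y_k^p\le C\eta_n\sum_k\varrho Y^p.$$

\textbf{Step 4: the lower bound.} Adding Steps 2 and 3, we find
$$\frac{\d}{\d s}\sum_k\varrho Y^p\le-(p\Gamma(\beta_0)-C\eta_n)\sum_k\varrho Y^p+C_ne^{-p\lambda s}.$$
Since $n$ is arbitrary, $\|Y\|_p$ decays at every rate below $\min\{\lambda,\Gamma(\beta_0)\}$, uniformly over truncated spectra. As $p'=d/(2\beta_0)$, we have $w_\beta\in\ell^{p'}$. H\"older's inequality gives $\gamma_\beta\ge\min\{\lambda,\Gamma(\beta_0)\}$. Finally let $\beta_0\uparrow\beta$.
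\end{proof}

\subsection{Mixing in the almost sure sense}

\begin{lemma}\label{lem:as}
Let $\beta,\gamma>0$, and assume one of the following:
\begin{itemize}
\item[\rm(a)] $W$ has the form \eqref{noise}, $\|\theta\|_{h^1}<\infty$ and $\gamma<\gamma_\beta$;
\item[\rm(b)] $W$ has the form \eqref{general} and $\gamma<\min\{\lambda,\frac{2\beta}{d+2}\Lambda\}$.
\end{itemize}
Then there is a constant $C$ such that, for all $x>0$ and $\|u_0\|_{L^2}=1$,
$$\P\Big(\sup_{t\ge0}e^{8\pi^2\kappa\gamma t}\|u(t)\|_{H^{-\beta}}^2>x\Big)\le\frac Cx.$$
\end{lemma}

\begin{proof}
It suffices to find a bounded function $V$ with $V\ge cw_\beta$ for some $c>0$ and $P_sV\le e^{-\gamma s}V$. Indeed, $e^{\gamma s}\sum_kV(k)|\hat u_k(t)|^2$ is then a nonnegative supermartingale, by Proposition \ref{prop:spec}. Its paths are lower semicontinuous, so its supremum may be taken over rational times. The maximal inequality gives the claim.

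In case (a), take $V=\int_0^\infty e^{\gamma s}P_sw_\beta\,\d s$. It is bounded by \eqref{sup}, and $V\ge cw_\beta$ by \eqref{jensen}.

For case (b) we need a resolvent. Suppose that $\phi$ is bounded, that $\cE(f)+\sum_k\phi f^2\ge\epsilon\|f\|_2^2$ for all $f$ with some $\epsilon>0$, and that $0\le g\in\ell^2$. The functions $\int_0^\infty e^{s(L^{(j)}-\phi)}\one_{B_j}g\,\d s$ are nonnegative, increase with $j$, and have $\ell^2$ norm at most $\|g\|_2/\epsilon$. Their limit $U\in\ell^2$ solves $-LU+\phi U=g$.

Let $\alpha=\min\{1,\frac{2\beta}{d+2}\}$, so that $\gamma/\alpha<\Lambda$. Take $B$ and $K$ from \eqref{ess} for some $a>\gamma/\alpha$. Let $U$ correspond to $\phi=K\one_B-\gamma/\alpha$ and $g=|k|^{-d}$. The equation gives $(k\cdot Qk+\phi)U\ge g$, and so $U\ge c|k|^{-d-2}$. Hence $U^\alpha\ge c^\alpha w_\beta$. By concavity,
$$LU^\alpha\le\alpha U^{\alpha-1}LU\le-\gamma U^\alpha+K'\one_B$$
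for some constant $K'$. Let $U'$ correspond to $\phi=-\gamma$ and $g=K'\one_B$, which is allowed because $\gamma<\lambda$. Then $V=U^\alpha+U'$ is bounded and satisfies $LV\le-\gamma V$. Lemma \ref{lem:comp}(a) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:as}]
Let $\|u_0\|_{L^2}=1$ and $\gamma<\gamma'<\gamma_\beta$. If $\|\theta\|_{h^1}<\infty$, then Lemma \ref{lem:as}(a) applies to $\gamma'$. Otherwise $\Lambda=\infty$ and $\gamma_\beta=\lambda$, so Lemma \ref{lem:as}(b) applies. Call the supremum in that lemma $\Xi'$. By the energy inequality,
$$\|u(t)\|_{H^{-\beta}}^2\le\min\{1,\Xi'e^{-\gamma's}\}\le(\Xi')^{\gamma/\gamma'}e^{-\gamma s}.$$
The prefactor has moments of every order $p<\gamma'/\gamma$, bounded independently of $u_0$. We take $\Xi=\sup_te^{\gamma s}\|u(t)\|_{H^{-\beta}}^2$ and let $\gamma'\uparrow\gamma_\beta$.
\end{proof}

\section{Dissipation enhancement and anomalous dissipation}\label{sec:diss}

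\begin{proof}[Proof of Theorem \ref{thm:diss}]
By monotone convergence we may assume $R<\infty$.

\textbf{Step 1: the lower bound.} If $|k|=1$, Lemma \ref{lem:comp}(b) gives $P_s\one_{\{k\}}(k)\ge e^{-(1+\mu)s}$. This is the first lower bound.

For the second, let $\varphi(x)=\tau(\sqrt x)$ for $x\ge1$, and let $T(y)=\sum_{|l|^2>y}\theta_l^2$. The derivative $\varphi'(x)=1/(2xS(\sqrt x))$ decreases, and
$$xT(x)\le\int_0^xT(y)\,\d y\le S(\sqrt x).$$
Put $x=|k|^2$. Pair $l$ with $-l$, and use the concavity of $\varphi$ and then \eqref{shell}. We get
\begin{align*}
L[\tau(|\cdot|)](k)&\le x\sum_l\theta_l^2\big(\varphi(x+|l|^2)-\varphi(x)\big)=x\int_0^\infty T(y)\varphi'(x+y)\,\d y\\
&\le x\varphi'(x)\int_0^xT(y)\,\d y+x\int_x^\infty\frac{\d y}{2y^2}\le1.
\end{align*}
Let $g(k)=(\tau(R)-\tau(|k|))_+$. The last estimate implies $Lg\ge-1$. Since $S(r)\ge\mu r^2$, we also have $\mu|k|^2g(k)\le\frac12$. Thus $L_\mu g\ge-\frac32$. As $g\le\tau(R)\one_{B_R}$, Lemma \ref{lem:comp}(b) gives
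\begin{equation}\label{lower}
P_s\one_{B_R}(k)\ge1-\frac{\tau(|k|)+3s/2}{\tau(R)}.
\end{equation}
Take $|k|=1$ and use \eqref{sup}.

\textbf{Step 2: a convex function adapted to the noise.} With $H$ as in Theorem \ref{thm:hardy}, define for $0<y\le1$
$$\omega(y)=\min\Big\{1,\frac{200}{H(R\wedge y^{-1/(2d)})}\Big\},\qquad F'(y)=\exp\Big(-\int_y^1\omega(z)\frac{\d z}z\Big),\qquad F(0)=0.$$
The function $\omega$ is continuous and bounded away from zero, so $F'(0)=0$. The ratio $F'(y)/y$ is nonincreasing because $\omega\le1$. The ratio $\omega(y)/y$ is nonincreasing because $H(r)/r^2$ is. Hence $F''(z)=\omega(z)F'(z)/z\ge z\,\omega(y)F'(y)/y^2$ for $z\le y$. It follows that
\begin{equation}\label{F}
\tfrac12yF'(y)\le F(y)\le yF'(y)\le y,\qquad G(y)^2\ge\tfrac49\,\omega(y)\,yF'(y).
\end{equation}

\textbf{Step 3: a differential inequality.} Let $Y$ be a truncated spectrum and put $Z=e^{\lambda_\mu s}Y$. By \eqref{l2}, $\|Z\|_2\le1$. Combine \eqref{SV}, Theorem \ref{thm:hardy} and \eqref{F}, and recall that $\lambda_\mu\le2$. This gives
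$$\frac{\d}{\d s}\sum_kF(Z_k)\le\sum_kZ_kF'(Z_k)\Big(2-\frac4{243}H(|k|)\,\omega(Z_k)\Big).$$
Call $k$ \emph{good} if $H(|k|)\ge200$ and $Z_k\ge|k|^{-2d}$, and \emph{bad} otherwise. For good $k$ we have $H(|k|)\omega(Z_k)\ge200$, so the last factor is at most $-1$. Therefore
\begin{equation}\label{ode}
\frac{\d}{\d s}\sum_kF(Z_k)\le-\sum_kF(Z_k)+3\sum_{k\text{ bad}}Z_k.
\end{equation}

\textbf{Step 4: the upper bound.} Put
$$J=\int_1^R\frac{\d r}{rH(r)},\qquad\sigma=\sum_k|k|^{-2d},\qquad B=\{k\in B_R:H(|k|)<200\}.$$
Counting the points with $\max_i|k_i|=n$ gives $\sigma\le2d\,3^{d-1}\sum_nn^{-d-1}\le e^{Cd}$. We have $H(r)=(d-1)S(r/\sqrt{d-1})$, and $S(r)\ge r^2$ for $r\le1$. Hence $(d-1)J\le d/2+\tau(R)$, and so
\begin{equation}\label{J}
dJ\le d+2\tau(R).
\end{equation}
Every $k\in B$ satisfies $\log|k|\le200J$. By the Cauchy--Schwarz inequality,
$$\sum_{k\in B}Z_k\le(\#B)^{1/2}\le K:=(3e^{200J})^{d/2}.$$
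If $H(R)<200$, then $B=B_R$, and this bound together with \eqref{J} proves the theorem.

If $H(R)\ge200$, then $\sum_{k\text{ bad}}Z_k\le\sigma+K$. So \eqref{ode} gives $\sum_kF(Z_k)\le1+3(\sigma+K)$ for all $s$. For $y\ge R^{-2d}$ we have $F'(y)\ge e^{-400dJ}$, and hence $y\le2e^{400dJ}F(y)$ by \eqref{F}. Separating the modes with $Z_k<|k|^{-2d}$, we conclude that
$$\sum_{k\in B_R}Z_k\le\sigma+2e^{400dJ}\big(1+3(\sigma+K)\big)\le e^{C(d+\tau(R))}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\tau(\infty)=\infty$, let $R\to\infty$ in \eqref{lower}. This gives $P_s1=1$, which is conservation of the mean energy. If $\tau(\infty)<\infty$, Theorem \ref{thm:diss} with $R=\infty$ gives $\gamma_0\ge\lambda$, and Proposition \ref{prop:lp} gives the reverse inequality. For (ii), Theorem \ref{thm:diss} with $R=\infty$ yields
$$\max\big\{\tfrac12\log2,\ \tfrac13\tau(\infty)\big\}\le8\pi^2\kappa t_*\le27\big(C(d+\tau(\infty))+\log2\big).\qedhere$$
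\end{proof}

\section{Mixing for general homogeneous noise}\label{sec:gen}

Without symmetry, the average over a sphere is no longer available. We replace it by working in a Euclidean norm built from the noise.

\begin{lemma}\label{lem:gen}
Let $c_l\ge0$ be bounded weights such that $M=\sum_lc_lA_l$ is positive definite, and write $|k|_M^2=k\cdot Mk$. Suppose that $r>0$ and $B\subset\Z^d_0$ satisfy
$$rc_l\le|l|_M^2\quad\text{and}\quad rc_l\le|k|_M^2\qquad\text{for all }l\in\Z^d_0,\ k\in\Z^d_0\setminus B.$$
Then $\|f\|_2^2\le2\|\one_Bf\|_2^2+\frac{35d}r\,\cE(f)$.
\end{lemma}

\begin{proof}
Let $t_l=\tr(M^{-1}A_l)$. Then $A_l\le t_lM$ and $\sum_lc_lt_l=d$. Consider a line $\ell=k_0+\Z l$ on which the constant $c_lq_l$ is positive. Let $h>0$ be its distance from $\R l$ in the norm $|\cdot|_M$. Since $A_ll=0$, we have $q_l\le t_lh^2$ on $\ell$.

On $\ell$ we can write $|k|_M^2=h^2+x^2|l|_M^2$, where $x$ increases by unit steps. Outside $B$ we also have $|k|_M^2\ge h\sqrt{rc_l}$. The sum of a nonnegative unimodal function over a translate of $\Z$ is at most its integral plus its maximum. Applying this to the minimum of the two resulting bounds for $|k|_M^{-2}$, we get
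$$\sum_{k\in\ell\setminus B}\frac1{|k|_M^2}\le\frac\pi{h|l|_M}+\frac1{h\sqrt{rc_l}}\le\frac{\pi+1}{h\sqrt{rc_l}}.$$
Moreover,
$$\sup_\ell f^2\le\frac12\sum_\ell|\nabla_l(f^2)|\le\Big(\sum_\ell f^2\Big)^{1/2}\Big(\sum_\ell(\nabla_lf)^2\Big)^{1/2}.$$
Now use $\sum_lc_lq_l(k)=|k|_M^2$, and apply the Cauchy--Schwarz inequality first over the lines and then over $l$:
\begin{align*}
\sum_{k\notin B}f(k)^2=\sum_l\sum_{k\notin B}\frac{c_lq_l(k)}{|k|_M^2}f(k)^2&\le\frac{\pi+1}{\sqrt r}\sum_l\sqrt{c_lt_l}\,\|f\|_2\,\|\sqrt{q_l}\,\nabla_lf\|_2\\
&\le(\pi+1)\sqrt{2d/r}\,\|f\|_2\,\cE(f)^{1/2}.
\end{align*}
Young's inequality and $2(\pi+1)^2<35$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
If $Q$ is singular, the convex symmetric set $\{\xi:\xi\cdot Q\xi<\epsilon\}$ has infinite volume for each $\epsilon>0$. Minkowski's theorem gives $m=0$, and so $\gamma_\beta=\lambda=0$ by Proposition \ref{prop:lp}. From now on assume $Q>0$. Then $m>0$, and the choice $M=Q$ shows that $\rho\ge m$.

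\textbf{Step 1: the lower bounds.} Lemma \ref{lem:gen} with $c_l=1$, $r=m$ and $B=\emptyset$ gives $\lambda\ge m/(35d)$.

Next let $0<r<\rho$. Choose $n$ and $M_0>0$ as in the definition of $\rho$, and put $c_l=(l\cdot M_0l)\one_{\{|l|\le n\}}$. Then $M=\sum_lc_lA_l\ge rM_0$, so $rc_l\le|l|_M^2$. Lemma \ref{lem:gen} applies with the finite set $B=\{k:|k|_M^2<r\max_lc_l\}$. Hence $\Lambda\ge\rho/(35d)$.

Proposition \ref{prop:lp} and Lemma \ref{lem:as}(b) now give all the assertions except $\gamma_\beta\le\beta\rho$.

\textbf{Step 2: an invariant subspace.} Assume $\rho<\infty$ and let $r>\rho$. For each $n$, the convex cone
$$\Big\{\sum_{|l|\le n}(l\cdot Ml)A_l-rM:\ M>0\Big\}$$
is disjoint from the open cone of positive definite matrices. Separating the two cones gives a matrix $\Sigma_n\ge0$ of trace one with $\sum_{|l|\le n}\tr(A_l\Sigma_n)\,l\otimes l\le r\Sigma_n$. A limit point $\Sigma\ge0$ has trace one and satisfies
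\begin{equation}\label{Sigma}
\sum_l\tr(A_l\Sigma)\,l\otimes l\le r\Sigma.
\end{equation}
Let $E$ be the range of $\Sigma$. By \eqref{Sigma}, $E$ contains every $l$ with $\tr(A_l\Sigma)>0$. Such an $l$ exists because $\tr(Q\Sigma)>0$. For $k\in E$ we have $q_l(k)\le C|k|^2\tr(A_l\Sigma)$. Thus $E\cap\Z^d_0$ is nonempty, and no jump leaves it.

\textbf{Step 3: the upper bound.} If $V$ is a nonnegative quadratic form on $E$, then so is $LV(k)=\sum_{l\in E}q_l(k)V(l)$. By \eqref{Sigma}, $\tr(\Sigma\,LV)\le r\tr(\Sigma V)$. Since $\Sigma$ is positive definite on $E$, for $r'>r$ the series
$$V=\sum_{j\ge0}(r')^{-j}L^j|\cdot|^2$$
converges to a quadratic form on $E$. It satisfies $V\ge|\cdot|^2$ and $LV\le r'V$. By convexity, $g=\one_EV^{-\beta}$ satisfies $Lg\ge-\beta r'g$ on $\Z^d_0$. This function is nonzero and at most $w_\beta$. Lemma \ref{lem:comp}(c) gives $\gamma_\beta\le\beta r'$, and we let $r'\downarrow\rho$.
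\end{proof}

\end{document}
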